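# No blow-up in haptotaxis: large-data regularity in every dimension, and oncolytic virotherapy in three dimensions

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that the haptotaxis system $u_t=\Delta u-\chi\nabla\cdot(u\nabla v)$, $v_t=-uv$ has global, bounded, exponentially convergent classical solutions for arbitrarily large data in every dimension. The same method gives global classical solvability of the full doubly haptotactic model of oncolytic virotherapy in three dimensions, for all positive parameters. Without matrix remodelling, we prove boundedness for every virus replication rate and find the exact threshold for extinction of the virus.

## 1. Introduction

Let $\Omega\subset\mathbb R^n$ be a smooth bounded connected domain. We study the basic haptotaxis system

$$u_t=\Delta u-\chi\nabla\cdot(u\nabla v)+\mu u(1-u),\qquad v_t=-uv+\mu_vv(1-v),\tag{1}$$

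and the virotherapy model of Alzahrani, Eftimie and Trucu [1],

$$\begin{aligned}
u_t&=D_u\Delta u-\xi_u\nabla\cdot(u\nabla v)+\mu_uu(1-u)-\rho_uuz,\\
w_t&=D_w\Delta w-\xi_w\nabla\cdot(w\nabla v)-\delta_ww+\rho_wuz,\\
v_t&=-(\alpha_uu+\alpha_ww)v+\mu_vv(1-v),\\
z_t&=D_z\Delta z-\delta_zz-\rho_zuz+\beta w.
\end{aligned}\tag{2}$$

Both carry no-flux boundary conditions. Initial data are *admissible* if they are nonnegative, lie in $C^{2+\vartheta}(\overline\Omega)$ for some $\vartheta\in(0,1)$, have zero normal derivative, and satisfy $u_0\not\equiv0$ and, for (2), $w_0+z_0\not\equiv0$.

### Previous results

For (1) with $\mu=\mu_v=0$, Corrias, Perthame and Zaag found an entropy and constructed global weak solutions [2]. They obtained $L^p$ bounds in higher dimensions when $\|u_0\|_{L^{n/2}}$ is small [3]. The entropy is supercritical for $n\ge3$. To my knowledge, large-data regularity has remained open in those dimensions.

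For (2), Tao and Winkler [10] proved global classical solvability when $n\le2$. Wang and Xu [12] proved boundedness and convergence to $(u,v,w,z)=(1,0,0,0)$ when $n=2$, $\mu_v=0$, $\delta_w=1$, $\rho_u=\rho_w=\rho_z=\rho$ and $\beta<1$. In [13] they record three-dimensional global solvability as unresolved. They prove it there for $\mu_v=0$ and small $v_0,w_0,z_0$, under a restriction on $\beta$. As far as I know, other higher-dimensional results, such as [8, 14], modify the system or restrict its coefficients.

Recently Shi, Wang and Yang [9] proved global regularity in every dimension for a *diffusing* signal, $v_t=\Delta v-uv$. Their proof uses the heat representation of $v$ and the dissipation of $|\nabla^2v|^2+|\nabla v|^4$. Neither is available in (1) or (2).

### New results

**Theorem 1.** Let $n\ge1$, $\chi>0$ and $\mu,\mu_v\ge0$. For all admissible data, (1) has a unique global classical solution. If $\mu_v=0$, there are $C,c>0$ such that
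$$\|u(t)-u_\infty\|_{L^\infty}+\|v(t)\|_{C^1}\le Ce^{-ct}.$$
Here $u_\infty$ is the mean of $u_0$ if $\mu=0$, and $u_\infty=1$ if $\mu>0$.

**Theorem 2.** Let $n\le3$ and $\mu_v\ge0$, and let all other parameters be positive. For all admissible data, (2) has a unique global classical solution.

If $\mu_v=0$, the solution is bounded in $C^1(\overline\Omega)$ uniformly in time, and $\|v(t)\|_{C^1}$ decays exponentially. In this case, with
$$\mathcal R_0=\frac{\beta\rho_w}{\delta_w(\delta_z+\rho_z)},$$
the following alternative holds.

1. If $\mathcal R_0\le1$, then $(u,w,z)\to(1,0,0)$ uniformly as $t\to\infty$. The rate is exponential if $\mathcal R_0<1$.
2. If $\mathcal R_0>1$, then
$$\liminf_{t\to\infty}\min_{\overline\Omega}u\le u_*:=\frac{\delta_z}{\beta\rho_w/\delta_w-\rho_z}<1,\qquad \limsup_{t\to\infty}\|z\|_{L^\infty}\ge\frac{\mu_u}{\rho_u}(1-u_*)>0.$$

In particular, the convergence proved in [12] holds, for $n\le 3$, exactly when $\beta\le1+\delta_z/\rho$. We do not claim time-independent bounds when $\mu_v>0$.

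### Method

We regard $\sqrt u$ as a function of $x$ alone, with values in the Hilbert space $L^2(s,T)$. We localize the entropy of [2, 10] in space only, relative to the local mean of $u$. This gives an *elliptic* Caccioppoli inequality for that function.

An excess decay argument then yields regularity wherever little of $v$ is consumed on average during $(s,T)$. This condition holds near every point $x_0$ once $s$ is close to $T$. If $\int^Tu(x_0,t)\,dt=\infty$, almost no $v$ is left near $x_0$. If the integral is finite, a Harnack-type estimate transfers the smallness of its tail to spatial averages. A related distinction, between zero and positive terminal signal, appears in [9].

## 2. An a priori theorem

Fix $D_i,\xi_i,\alpha_i>0$ and $\mu_i,\mu_v\ge0$ for $1\le i\le N$. Let $u_i,v\in C^{2,1}(\overline\Omega\times[0,T))$, with $v\geq0$ and $u_i>0$ for $t>0$, solve

$$\begin{aligned}
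\partial_tu_i&=\nabla\cdot(D_i\nabla u_i-\xi_iu_i\nabla v)-\mu_iu_i^2+f_i,\\
v_t&=-\sigma v+\mu_vv(1-v),\qquad \sigma:=\textstyle\sum_i\alpha_iu_i,
\end{aligned}\tag{3}$$

with $\partial_\nu u_i=\partial_\nu v=0$ on $\partial\Omega$. Note that $v\le\max\{1,\|v(0)\|_\infty\}$. Assume that $f_i$ and $g\ge0$ are continuous and that, for some $p\in(\max\{1,n/2\},\infty)$,

$$-gu_i\le f_i\le g\sigma,\qquad \sup_{t<T}\big(\|g(t)\|_{L^p}+\|\sigma(t)\|_{L^1}\big)<\infty.\tag{4}$$

**Theorem 3.** Suppose that either

- **(A)** $T<\infty$, or
- **(B)** $T=\infty$, $\mu_v=0$ and $\liminf_{t\to\infty}t^{-1}\int_0^t\int_\Omega\sigma>0$.

Then all $u_i$ are bounded on $\Omega\times(0,T)$. If the $f_i$ are also bounded, then so are $\nabla u_i$ and $\nabla v$, and in case (B) we have $\|v(t)\|_{C^1}\le Ce^{-ct}$.

Sections 3–6 prove Theorem 3. Section 7 deduces Theorems 1 and 2.

### Notation and standard tools

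The implicit constant in $\lesssim$ depends only on $\Omega$, $N$, $p$, the coefficients, $\sup v$ and the bound in (4).

For $x\in\overline\Omega$ put $\Omega_r=\Omega_r(x)=\Omega\cap B_r(x)$. Write $[f]_r=[f]_{x,r}$ for the mean of $f$ over $\Omega_r(x)$, and $\|f\|_{q,r}=[|f|^q]_r^{1/q}$.

For small $r$, the set $\Omega_r(x)$ is star-shaped with respect to a ball of radius $r/8$. Hence the scaled Sobolev and Poincaré inequalities hold on it with uniform constants, as does
$$|f(x')-[f]_r|\lesssim\int_{\Omega_r}|\nabla f(x'')|\,|x'-x''|^{1-n}\,dx''.\tag{5}$$
Radii are at most a small constant $R_0\le1$, which we may decrease finitely many times.

We also use the weighted averages
$$\langle f\rangle_{x,R}=R^{-n}\int_\Omega f(x')e^{-|x'-x|/R}\,dx'.$$
For $f\ge0$ they satisfy $\langle f\rangle_{x',R}\le e^{|x-x'|/R}\langle f\rangle_{x,R}$. Fubini's theorem and this inequality give
$$\big\langle[f]_{\cdot,kR}\big\rangle_{x,R}\asymp\langle f\rangle_{x,R}\quad(k=1,2),\qquad \big\langle\langle f\rangle_{\cdot,R}\big\rangle_{x,r}\lesssim\langle f\rangle_{x,R}\quad(r\le R/2).\tag{6}$$

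We use the following two classical results.

**Heat kernel bounds** [4]. The kernel $\Gamma$ of $\partial_t-D\Delta$ with boundary condition $\partial_\nu h=c_0h$, where $c_0$ is constant, satisfies
$$\Gamma+\sqrt t\,(|\nabla_x\Gamma|+|\nabla_{x'}\Gamma|)\le Ct^{-n/2}e^{-|x-x'|/\sqrt t}\qquad(0<t\le1).\tag{7}$$

**Gehring's lemma** [6, Ch. V]. Let $F\in L^1(B_{2R})$ and $\Xi\in L^{r_*}(B_{2R})$ be nonnegative, with $r_*>1$. Suppose that, for some $\kappa\in(0,1)$ and every ball $B$ with $5B\subset B_{2R}$,
$$\operatorname{avg}_BF\le C(\operatorname{avg}_{5B}F^\kappa)^{1/\kappa}+C\operatorname{avg}_{5B}\Xi.$$
Then, with $\delta\in(0,r_*-1]$ and $C'$ depending only on $n,C,\kappa,r_*$,
$$(\operatorname{avg}_{B_R}F^{1+\delta})^{1/(1+\delta)}\le C'\operatorname{avg}_{B_{2R}}F+C'(\operatorname{avg}_{B_{2R}}\Xi^{r_*})^{1/r_*}.$$

### Time-integrated quantities

Fix $0<s<t_1<T$ with $\mu_v(t_1-s)\le1$. **Implicit constants never depend on $s$ or $t_1$.** Put $y=(\sqrt{\alpha_iu_i})_{i\le N}$ and $\mathcal H=L^2((s,t_1);\mathbb R^N)$. Define
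$$U(x)=|y(x)|_{\mathcal H}^2=\int_s^{t_1}\sigma\,dt,\qquad F(x)=|\nabla y(x)|_{\mathcal H}^2,\qquad \omega(x)=v(x,s)\min\{1,\sqrt{U(x)}\}.$$
The dependence on the solution at time $s$ is tracked through
$$K=1+\big\|(\sigma+|\nabla y|^2+|\nabla\sqrt v|^2)(\cdot,s)\big\|_{L^\infty}.$$
This number is finite. Indeed, the even reflection of $v(\cdot,s)$ across $\partial\Omega$ is nonnegative and $C^{1,1}$ near $\overline\Omega$, so its square root is Lipschitz on $\overline\Omega$.

With $b=1-\frac n{2p}\in(0,1)$, set
$$H(x,R)=\langle U\rangle_{x,R},\qquad X(x,R)=R^2\langle F\rangle_{x,R},\qquad E=X+R^b(H+K).$$

Choose $q>1$ with $1-\frac2n<\frac1q<1-\frac1p$. Then choose $p_1\in(1,p)$ and $q_1\in(1,q)$ with $\frac1{p_1}+\frac1{q_1}<1$. Sobolev's inequality and (4) give
$$\|\sigma\|_{q,R}\lesssim[\sigma+R^2|\nabla y|^2]_R,\qquad R^2\|g\|_{p,R}\lesssim R^{2b}.\tag{8}$$

**Lemma 1.** Let $U^t=\int_s^t\sigma\,d\tau$. Pointwise in $x$, for $t\in[s,t_1]$,
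$$|\nabla v(t)|\lesssim e^{-U^t}\big(\sqrt K+v(s)\sqrt{U^tF}\big),\qquad \int_s^{t_1}\sigma|\nabla v|^2dt\lesssim K+\omega^2F.\tag{9}$$

*Proof.* We have $\partial_t\nabla v=(-\sigma+\mu_v(1-2v))\nabla v-v\nabla\sigma$ and $v(\tau)\lesssim v(s)e^{-U^\tau}$. Variation of constants gives
$$|\nabla v(t)|\lesssim e^{-U^t}\Big(|\nabla v(s)|+v(s)\int_s^t|\nabla\sigma|\,d\tau\Big).$$
The first estimate follows from $|\nabla\sigma|\le2\sqrt\sigma\,|\nabla y|$. For the second, square the first and integrate against $\sigma\,dt=dU^t$, using $\int_0^U\ell e^{-2\ell}d\ell\le\min\{1,U\}$. ∎

## 3. A Caccioppoli inequality over the whole time interval

**Lemma 2.** For $x\in\overline\Omega$ and $R\le R_0$,
$$[F]_R\lesssim R^{-2}\big[\,|y-[y]_{2R}|_{\mathcal H}^2\big]_{2R}+K+\int_s^{t_1}\|g\|_{p_1,2R}\|\sigma\|_{q_1,2R}\,dt.\tag{10}$$

*Proof.* Take a cutoff $0\le\eta\le1$ supported in $B_{2R}(x)$, equal to $1$ on $B_R(x)$, with $|\nabla\eta|\lesssim R^{-1}$. Put $\varphi=\eta^4$ and $\bar u_i(t)=\int_\Omega\varphi u_i/\int_\Omega\varphi$. By Jensen's inequality, each summand of
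$$\mathcal E(t)=\sum_i\frac{\alpha_i}{\xi_i}\int\varphi u_i\log\frac{u_i}{\bar u_i}+2\int\varphi|\nabla\sqrt v|^2$$
is nonnegative. By the choice of $\bar u_i$,
$$\frac d{dt}\int\varphi u_i\log\frac{u_i}{\bar u_i}=\int\varphi\,\partial_tu_i\log\frac{u_i}{\bar u_i}.$$
Also, almost everywhere,
$$\partial_t\big(2|\nabla\sqrt v|^2\big)=-\nabla\sigma\cdot\nabla v+2\big(-\sigma+\mu_v(1-3v)\big)|\nabla\sqrt v|^2.$$

Insert (3) and integrate by parts. There are no boundary terms, and the two terms $\pm\int\varphi\nabla\sigma\cdot\nabla v$ cancel. Estimate the terms containing $\nabla\varphi$ by Young's inequality, using $|\nabla v|\lesssim|\nabla\sqrt v|$. This gives
$$\mathcal E'+c\int\varphi|\nabla y|^2\le\mu_v\mathcal E+\frac C{R^2}\sum_i\int\eta^2u_i\log^2\frac{u_i}{\bar u_i}+\sum_i\frac{\alpha_i}{\xi_i}\int\varphi(f_i-\mu_iu_i^2)\log\frac{u_i}{\bar u_i}.\tag{11}$$

Drop the index $i$. Set $d=\sqrt u-\sqrt{\bar u}$ and $\Lambda=\log_+(\varphi u/\bar u)$. Since $[e^\Lambda]_{2R}\le2$, every finite moment of $\Lambda$ is bounded by a constant.

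*The cutoff term.* We use the elementary inequalities
$$u\log^2(u/\bar u)\lesssim d^2\big(1+\log_+^2(u/\bar u)\big),\qquad \log_+(u/\bar u)\le\Lambda+4\log(1/\eta).$$
They give $\eta^2u\log^2(u/\bar u)\lesssim(1+\Lambda^2)\eta d^2=(1+\Lambda^2)|d|^{3/2}|\eta^2d|^{1/2}$. Since $\frac34+\frac1{4q}<1$, the inequalities of Hölder, Sobolev and Young yield, for every $\epsilon>0$,
$$[\eta^2u\log^2(u/\bar u)]_{2R}\le C\|d\|_{2,2R}^{3/2}\|\eta^2d\|_{2q,2R}^{1/2}\le\epsilon R^2[\varphi|\nabla\sqrt u|^2]_{2R}+C_\epsilon[d^2]_{2R}.$$
For small $\epsilon$, the first term is absorbed in (11). Moreover, $\sqrt{\bar u}$ is the norm of $\sqrt u$ in $L^2(\varphi\,dx/\int\varphi)$. The triangle inequality in that space therefore shows that
$$[d^2]_{2R}\lesssim\big[(\sqrt u-[\sqrt u]_{2R})^2\big]_{2R}.$$

*The reaction terms.* Since $(u-\bar u)\log(u/\bar u)\ge0$,
$$\int\varphi u^2\log(u/\bar u)\ge\bar u\int\varphi u\log(u/\bar u)\ge0.$$
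By (4), $\varphi f\log(u/\bar u)\lesssim g\sigma(1+\Lambda)+g\bar u$. The mean of the right side over $\Omega_{2R}$ is $\lesssim\|g\|_{p_1,2R}\|\sigma\|_{q_1,2R}$.

Finally, $\varphi\log_+(u/\bar u)\lesssim1+\Lambda$ implies $\mathcal E(s)\lesssim KR^n$. Multiply (11) by $e^{-\mu_v(t-s)}$, integrate, and discard $\mathcal E(t_1)\ge0$. ∎

Let $\tilde y:\Omega\to\mathcal H$ be any Lipschitz function. By Poincaré's inequality,
$$\big[\,|y-[y]_{2R}|_{\mathcal H}^2\big]_{2R}\lesssim\big[R^2|\nabla\tilde y|_{\mathcal H}^2+|y-\tilde y|_{\mathcal H}^2\big]_{2R}.$$
By (8), the last term of (10), multiplied by $R^2$, is $\lesssim R^{2b}[U+R^2F]_{2R}$. Average (10) over its centre using (6), and absorb the term $R^{2b}X$ by decreasing $R_0$. We obtain
$$X(x,R)\lesssim\big\langle R^2|\nabla\tilde y|_{\mathcal H}^2+|y-\tilde y|_{\mathcal H}^2\big\rangle_{x,R}+R^{2b}(H(x,R)+K).\tag{12}$$
The choice $\tilde y=0$ gives
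$$X(x,R)\lesssim H(x,R)+KR^{2b}.\tag{13}$$

**Lemma 3.** There is $\delta>0$, independent of $s$ and $t_1$, such that for $R\le R_0$,
$$R^2\|F\|_{1+\delta,R}\lesssim[R^2F+R^{2b}U]_{2R}+KR^2.$$

*Proof.* Put $\kappa=n/(n+1)$. By (5), Minkowski's inequality and Young's convolution inequality,
$$\big[\,|y-[y]_r|_{\mathcal H}^2\big]_r\lesssim r^2[F^\kappa]_r^{1/\kappa}.$$
Extend $F,g,\sigma$ by zero outside $\Omega$. With $\mathcal M$ the uncentred maximal operator in space, define
$$\Xi=K+\int_s^{t_1}\big(\mathcal M(g^{p_1})\big)^{1/p_1}\big(\mathcal M(\sigma^{q_1}\mathbf 1_{B_{2R}(x)})\big)^{1/q_1}dt.$$

Let $B$ be a ball of radius $r$ that contains a point $x'\in\Omega$ and satisfies $5B\subset B_{2R}(x)$. Then $B\subset B_{2r}(x')$ and $B_{4r}(x')\subset5B$. Thus (10), with centre $x'$ and radius $2r$, gives the hypothesis of Gehring's lemma on $B$. For balls that miss $\Omega$ the hypothesis is trivial.

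Let $1/r_*=1/p+1/q<1$. By the maximal theorem and (8), the normalized $L^{r_*}(B_{2R})$ norm of $\Xi$ is $\lesssim K+R^{2b-2}[U+R^2F]_{2R}$. Gehring's lemma now gives the claim. ∎

## 4. Excess decay

We compare $y$ with solutions of the equations without taxis, on a sliding time window.

**Lemma 4.** For each $R\le R_0$ there is $\tilde y:\Omega\to\mathcal H$ such that, for all $x\in\overline\Omega$,
$$|\nabla\tilde y(x)|_{\mathcal H}^2\lesssim\langle F\rangle_{x,R}+K,\qquad \big\langle|y-\tilde y|_{\mathcal H}^2\big\rangle_{x,R}\lesssim R^2\langle\omega^2F\rangle_{x,R}+R^bE(x,R).$$

*Proof.* Fix $i$ and $t\in(s,t_1)$, and let $t_0=\max\{s,t-R^2\}$. Let $h>0$ solve
$$h_\tau=D_i\Delta h-\mu_ih^2,\qquad\partial_\nu h=0,\qquad h(t_0)=u_i(t_0).$$
Define $\tilde y_i(\cdot,t)=\sqrt{\alpha_ih(\cdot,t)}$. We again drop the index $i$.

*The gradient bound.* The function $P=|\nabla h|^2/h$ satisfies
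$$P_\tau-D\Delta P=-2Dh|\nabla^2\log h|^2-3\mu|\nabla h|^2\le0.$$
Differentiating $\partial_\nu h=0$ tangentially gives $\partial_\nu P\le c_0P$, where $c_0$ depends only on the curvature of $\partial\Omega$. The comparison principle and (7) give
$$P(x,t)\lesssim\langle|\nabla y(\cdot,t-R^2)|^2\rangle_{x,R}\quad\text{if }t\ge s+R^2,$$
and $P(x,t)\lesssim K$ if $t<s+R^2$. Integrating in $t$ proves the first claim.

*The distance bound.* Put
$$\varrho=\frac uh,\qquad\psi(\varrho)=\frac{(\varrho-1)^2}{\varrho+1},\qquad\Psi=h\psi(\varrho)=\frac{(u-h)^2}{u+h}\ge(\sqrt u-\sqrt h)^2.$$
Direct computation shows that $|\psi'|\le3$, $0\le\varrho\psi''\le8$ and $\varrho(\psi')^2\le9\psi$. It also gives
$$\Psi_\tau-D\Delta\Psi=-Dh\psi''|\nabla\varrho|^2+\psi'\big(f-\xi\nabla\cdot(u\nabla v)\big)-\mu\big(u(u-h)\psi'+h\Psi\big).$$
The term with the factor $\mu$ is nonpositive.

Let $\zeta$ be smooth on $[0,\infty)$ and constant on $[1,\infty)$, with $\zeta'(0)=1$. The weight
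$$\phi(x')=\exp\Big(-\sqrt{1+|x'-x|^2/R^2}-\zeta\big(\operatorname{dist}(x',\partial\Omega)/R\big)\Big)$$
is comparable to $e^{-|x'-x|/R}$. It satisfies $R|\nabla\phi|+R^2|\Delta\phi|\lesssim\phi$ and $\partial_\nu\phi\ge0$. Since $\partial_\nu\Psi=0$, it follows that $\int\phi\Delta\Psi\le CR^{-2}\int\phi\Psi$.

After integration by parts, the taxis term is
$$\xi\int u\nabla v\cdot(\phi\psi''\nabla\varrho+\psi'\nabla\phi)\le D\int\phi h\psi''|\nabla\varrho|^2+C\int\phi u|\nabla v|^2+\frac C{R^2}\int\phi\Psi.$$
Here we used $u^2\psi''/h\le8u$ and $u(\psi')^2\le9\Psi$. Since $\Psi(t_0)=0$ and $t-t_0\le R^2$, Gronwall's lemma gives
$$\int\phi\Psi(t)\lesssim\int_{t_0}^t\int\phi\,(\sigma|\nabla v|^2+g\sigma).$$
Integrate over $t\in(s,t_1)$ and sum over $i$:
$$\big\langle|y-\tilde y|_{\mathcal H}^2\big\rangle_{x,R}\lesssim R^2\Big\langle\int_s^{t_1}(\sigma|\nabla v|^2+g\sigma)\,dt\Big\rangle_{x,R}.$$
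By (9), (8) and (6), the right side is $\lesssim R^2\langle\omega^2F\rangle_{x,R}+R^{2b}(K+H+X)$. This proves the second claim. ∎

**Lemma 5.** There are $\theta\in(0,\frac14]$, $L\ge1$, $\varepsilon>0$ and $R_1>0$, independent of $s$ and $t_1$, such that for $x\in\overline\Omega$ and $R\le R_1$,
$$[\omega]_{x,LR}\le\varepsilon\quad\Longrightarrow\quad E(x,\theta R)\le\tfrac12E(x,R).$$

*Proof.* Write $r=\theta R$ and $E=E(x,R)$, and assume $LR\le R_0$.

Split the integral defining $\langle\omega^2F\rangle_{x,R/2}$ at distance $LR$ from $x$. On the outer part, use the boundedness of $\omega$ and the faster decay of the weight. On the inner part, use Hölder's inequality and Lemma 3. This gives
$$R^2\langle\omega^2F\rangle_{x,R/2}\lesssim\big(e^{-L}+C_L\varepsilon^{\delta/(1+\delta)}\big)E.$$

Take $\tilde y$ from Lemma 4 with radius $R/2$. By (6), and because $\langle f\rangle_{x,r}\le\theta^{-n}\langle f\rangle_{x,R/2}$ for $f\geq 0$,
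$$r^2\langle|\nabla\tilde y|_{\mathcal H}^2\rangle_{x,r}\lesssim\theta^2E,\qquad \langle|y-\tilde y|_{\mathcal H}^2\rangle_{x,r}\lesssim\theta^{-n}\big(e^{-L}+C_L\varepsilon^{\delta/(1+\delta)}+R^b\big)E.$$

Next, Poincaré's inequality for $y$ on $\Omega_R(x')$ gives $[U]_{x',r}\lesssim[U+\theta^{-n}R^2F]_{x',R}$. By (6), $H(x,r)\lesssim H(x,R)+\theta^{-n}X(x,R)$. Hence
$$r^b(H(x,r)+K)\lesssim(\theta^b+\theta^{-n}R^b)E.$$

Inserting these bounds into (12) at radius $r$, we get
$$E(x,r)\le C\Big(\theta^b+\theta^{-n}\big(e^{-L}+C_L\varepsilon^{\delta/(1+\delta)}+R^b\big)\Big)E.$$
Choose $\theta$, then $L$, then $\varepsilon$, and finally $R_1$. ∎

Fix these constants, and define $\gamma\in(0,1)$ by $\theta^{2\gamma}=\frac12$. If $R\le R_1$ and $[\omega]_{x,L\theta^jR}\le\varepsilon$ for all $j\ge0$, iteration gives
$$E(x,r)\lesssim(r/R)^{2\gamma}E(x,R)\qquad(0<r\le R).\tag{14}$$

**Lemma 6.** There is $\varepsilon_0>0$, independent of $s$ and $t_1$, such that (14) holds whenever $R\le R_1$ and $H(x,R)+KR^b\le\varepsilon_0$.

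*Proof.* Let $W_j=[\omega]_{x,L\theta^jR}$. Since $\omega\lesssim\sqrt U$, we have $W_0\lesssim\sqrt{\varepsilon_0}$. By (13), $E(x,R)\lesssim\varepsilon_0$. Since $|\nabla\omega|\lesssim\sqrt K+\sqrt F$, Poincaré's inequality gives
$$|W_{j+1}-W_j|\lesssim E(x,\theta^jR)^{1/2}.$$
If $W_0,\dots,W_j\le\varepsilon$, Lemma 5 therefore yields $W_{j+1}\lesssim\sqrt{\varepsilon_0}\sum_{l\ge0}2^{-l/2}$. For small $\varepsilon_0$, induction shows that $W_j\le\varepsilon$ for all $j$. ∎

## 5. A single point controls the averages

Let $m_i=e^{\xi_iv/D_i}$ and $a_i=u_i/m_i$, a standard substitution (see [5]). Dropping the index,
$$ma_t=D\nabla\cdot(m\nabla a)-m_ta-\mu u^2+f,\qquad\partial_\nu a=0.\tag{15}$$
Here $1\le m\le C$ and $m_t\le C$. There is no a priori lower bound on $m_t$, but the upper bound is enough for Moser's logarithmic argument [7].

**Lemma 7.** Let $\kappa,\tau\in(0,1]$, $k>0$, $x\in\overline\Omega$ and $R\le R_0$. Let $J,J'\subset(0,T)$ be adjacent open intervals of length $\tau R^2$, with $J$ first. Suppose that $u_i\ge k$ on a subset of $\Omega_R(x)\times J$ of relative measure at least $\kappa$. Then
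$$\int_{J'}u_i(x,t)\,dt\ge c(\kappa,\tau)\min\{kR^2,1\}.$$
The same holds with $R=1$ and with $\Omega_R(x)$ replaced by $\Omega$.

*Proof.* Define
$$\Phi(r)=r-1-\log r\quad(0<r\le1),\qquad\Phi(r)=0\quad(r\ge1).\tag{16}$$
Then $-1\le r\Phi'\le0$ and $\Phi''\ge(\Phi')^2$. Put $k'=\min\{k,R^{-2}\}/\sup m$ and $\ell=\Phi(a/k')$. Where $\ell>0$, we have $u\le\min\{k,R^{-2}\}$.

Rescale parabolically so that $R=1$. By (15) and (4),
$$m\ell_t-D\nabla\cdot(m\nabla\ell)+Dm|\nabla\ell|^2\le G\tag{17}$$
weakly, with zero conormal derivative. Here $G\geq1$ is the rescaling of $C(1+R^2g)$. It is bounded in $L^\infty_tL^p(\Omega_2)$ by (8). We still have $m_t\le C$.

*An integral bound.* Let $\eta$ be a radially nonincreasing cutoff, equal to $1$ on $B_1$ and supported in $B_2$. Put $W=\int\eta^2m\ell$. Testing (17) with $\eta^2$ gives
$$W'+c\int\eta^2|\nabla\ell|^2\le C(1+W).\tag{18}$$

There is a set $S\subset J$ with $|S|\ge\kappa\tau/2$ such that, for $t\in S$, the function $\ell(\cdot,t)$ vanishes on a fraction at least $\kappa/2$ of $\Omega_1$. At such times, $\int_{\Omega_r}\ell^2\le C_\kappa\int_{\Omega_r}|\nabla\ell|^2$ for all $r\in[1,2]$. Integrating against $-d(\eta^2)(r)$ gives $W^2\le C_\kappa\int\eta^2|\nabla\ell|^2$.

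Hence $Z=1/(1+W)$ satisfies
$$Z'\ge c_\kappa\mathbf 1_S(1-Z)^2-CZ\ge c_\kappa\mathbf 1_S-C_\kappa Z.$$
It follows that $W\le C(\kappa,\tau)$ on $J'$. By (18) and Poincaré's inequality, $\|\ell\|_{L^2(\Omega_1\times J')}\le C(\kappa,\tau)$.

*A pointwise bound.* Let $\tilde\ell=1+\ell$ and $r\ge2$. Let $0\le\zeta\le1$ be a space-time cutoff that vanishes near $\partial B_1$ and at the start of $J'$. Test (17) with $\zeta^2\tilde\ell^{\,r-1}$. Using $m_t\le C$ and $\tilde\ell\ge1$, we find
$$\sup_t\int\zeta^2\tilde\ell^{\,r}+\iint|\nabla(\zeta\tilde\ell^{\,r/2})|^2\le Cr\iint\big(G\zeta^2+|\nabla\zeta|^2+|\zeta_t|\big)\tilde\ell^{\,r}.$$
Since $p>\max\{1,n/2\}$, the Gagliardo–Nirenberg inequality absorbs the term with $G$, at the cost of a fixed power of $r$.

These are the usual inequalities for Moser's iteration. They bound $\tilde\ell$ by $C(\tau)\|\tilde\ell\|_{L^2(\Omega_1\times J')}$ on $\Omega_{1/2}$ during the second half of $J'$. There $u\ge a\ge c(\kappa,\tau)k'$, which proves the claim. For the version on $\Omega$, omit the spatial cutoffs. ∎

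Now suppose that $T<\infty$ and $\mu_v(T-s)\le1$. In the next lemma, $U,F,H,X$ denote their increasing limits as $t_1\uparrow T$. The functions $U$ and $F$ remain integrable, by (4) and (13).

**Lemma 8.** For each $\varepsilon_1>0$ there is $c(\varepsilon_1)>0$, independent of $s$, with the following property. If $x_0\in\overline\Omega$ and $H(x_0,r)\ge\varepsilon_1$ for all sufficiently small $r$, then
$$\int_s^T\sigma(x_0,t)\,dt\ge c(\varepsilon_1).$$

*Proof.* There are arbitrarily small $r$ with $H(x_0,2r)\le2H(x_0,r)$, since otherwise $H$ would tend to zero along dyadic radii. Take such an $r$ and write $H=H(x_0,r)$.

Put $R=L_0r$, where $L_0$ is defined by $2^{n+1}e^{-L_0/2}=\frac12$. The region outside $B_R(x_0)$ contributes at most $H/2$ to $H$. Hence $[U]_R\gtrsim H$. By taking $r$ small, we can also make $KR^{2b}/H$ as small as we wish.

Let $\varphi$ be the cutoff from Lemma 2, and set
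$$M(t)=\frac{\int\varphi u_i}{\int\varphi},\qquad B(t)=\big[\sigma+R^2|\nabla y|^2+R^2\sigma|\nabla v|^2\big]_{2R}.$$
For a suitable index $i$, and by (13) and (9),
$$\int_s^TM\,dt\gtrsim H,\qquad\int_s^TB\,dt\lesssim H.\tag{19}$$
By (8), $\|\sigma\|_{q,2R}\lesssim B$. Testing (3) with $\varphi$ and discarding the quadratic sink gives $R^2M'\le CB$.

Let $\kappa,\tau>0$ be small. Choose consecutive intervals $J_1,\dots,J_l$ of length $\tau R^2$, so that $J_1$ starts in $[s,s+\tau R^2)$ and $J_l$ ends at $T$. Let $k_j$ be the least $k$ for which $\{u_i>k\}$ has relative measure at most $\kappa$ in $\Omega_{2R}\times J_j$. Then $\{u_i\ge k_j\}$ has relative measure at least $\kappa$.

By Chebyshev's inequality, there is a time $t\in J_j$ with two properties: the set $\{u_i(t)>k_j\}$ has relative measure at most $3\kappa$ in $\Omega_{2R}$, and $B(t)$ is at most three times the mean of $B$ over $J_j$. At this time, Hölder's inequality gives $M(t)\le k_j+C\kappa^{1-1/q}B(t)$. The bound on $M'$ then implies
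$$\int_{J_{j+1}}M\le\tau R^2k_j+C(\kappa^{1-1/q}+\tau)\int_{J_j\cup J_{j+1}}B.$$
Similarly, the integral of $M$ from $s$ to the end of $J_1$ is at most $CKR^2+C\tau\int_s^TB$.

Sum these inequalities and use (19). Fix $\kappa$ and $\tau$ small, independently of $s$ and $r$, and then take $r$ small. We obtain
$$\sum_{j<l}R^2k_j\gtrsim H\ge\varepsilon_1.$$
Finally, apply Lemma 7 with radius $2R$ to each pair $J_j,J_{j+1}$:
$$\int_s^Tu_i(x_0,t)\,dt\gtrsim\sum_{j<l}\min\{R^2k_j,1\}\gtrsim\min\{\varepsilon_1,1\}.\qquad∎$$

## 6. Proof of Theorem 3

From now on, constants $C,c$ may depend on the solution. We first show that, for some $r_0>0$,
$$\langle|\nabla v(t)|\rangle_{x,r}\le Cr^{\gamma-1}\qquad(x\in\overline\Omega,\ r\le r_0,\ 0\le t<T).\tag{20}$$

**Proof of (20) in case (A).** Fix $x_0\in\overline\Omega$, and consider only $s$ with $\mu_v(T-s)\le1$.

Suppose first that $\int_0^T\sigma(x_0,t)\,dt=\infty$. Then $v(x_0,s)\to0$ as $s\uparrow T$. Fix $s$ with $v(x_0,s)<\varepsilon$. By continuity, $\omega\le\varepsilon$ in a neighbourhood of $x_0$, for every $t_1$. So there is $R>0$ such that (14) holds for all $x$ near $x_0$ and all $t_1<T$.

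Suppose instead that the integral is finite. Put $\varepsilon_1=\varepsilon_0/6$, and fix $s$ with $\int_s^T\sigma(x_0,t)\,dt<c(\varepsilon_1)$. By Lemma 8, there is $R\le R_1$ such that $KR^b\le\varepsilon_0/2$ and $H(x_0,R)<\varepsilon_0/6$ for every $t_1<T$. For $|x-x_0|\le R$ we then have $H(x,R)\le eH(x_0,R)\le\varepsilon_0/2$. Lemma 6 again gives (14) near $x_0$, for all $t_1<T$.

In both cases, $E(x,R)$ is bounded independently of $t_1$, by (4) and (13). Hence $\langle F\rangle_{x,r}\le Cr^{2\gamma-2}$. By (9), estimate (20) holds for $x$ near $x_0$ and $t\in[s,T)$. On $[0,s]$ the gradient $\nabla v$ is bounded. A finite cover of $\overline\Omega$ proves (20).

**Proof of (20) in case (B).** Apply (13) with $s=1$, $t_1=t$ and $R=R_0$. Together with Sobolev's inequality, it gives $\int_1^t\|\sigma\|_{L^q}\le Ct$.

The mass $\int_\Omega\sigma$ is bounded, and its time average has a positive lower limit. Hence, for large $t$, at least $ct$ of the intervals $J=(j,j+1)\subset(1,t)$ satisfy
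$$\int_J\int_\Omega\sigma\ge c,\qquad\int_J\int_\Omega\sigma^{2-1/q}\le\int_J\|\sigma\|_{L^q}\|\sigma\|_{L^1}^{1-1/q}\le C.$$
For each such $J$, some $u_i$ exceeds a fixed positive level on a fixed fraction of $\Omega\times J$. The version of Lemma 7 on $\Omega$ now yields
$$\int_0^t\sigma(x,\tau)\,d\tau\ge ct-C\qquad\text{for all }x\in\overline\Omega,\ t>0.\tag{21}$$

Thus $\|v(t)\|_\infty\le Ce^{-ct}$. Fix $s$ with $\|v(s)\|_\infty\le\varepsilon$. Then (14) holds at every $x$, with $R=R_1$ and any $t_1=t>s$. By (13), $E(x,R_1)\le C(1+t)$. So (9) and (21) give
$$\langle|\nabla v(t)|\rangle_{x,r}\le Ce^{-ct/2}(1+t)^{1/2}r^{\gamma-1},$$
which implies (20).

**Boundedness.** Let $A(t)=\sum_i\|u_i(t)\|_\infty$. Apply Duhamel's formula on $(t-h,t)$, for small $h>0$. By (7), (20) and (4),
$$A(t)\le Ch^{-n/2}+C\int_{t-h}^t\big((t-\tau)^{\gamma/2-1}+(t-\tau)^{-n/(2p)}\big)A(\tau)\,d\tau.$$
For a small fixed $h$, the last term is at most $\frac12\sup_{[t-h,t]}A$. Hence $A$ is bounded.

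**Gradient bounds.** Suppose that the $f_i$ are bounded. By (15), the functions $\partial_ta_i-D_i\Delta a_i-\xi_i\nabla v\cdot\nabla a_i$ are bounded. By (7) and (20),
$$\|\nabla a_i(t)\|_\infty\le C_h+C\int_{t-h}^t(t-\tau)^{\gamma/2-1}\|\nabla a_i(\tau)\|_\infty\,d\tau.$$
As before, $\nabla a_i$ is bounded. Finally,
$$\partial_t\nabla v=\Big(-\sigma+\mu_v(1-2v)-v\sum_i\frac{\alpha_i\xi_i}{D_i}u_i\Big)\nabla v-v\sum_i\alpha_im_i\nabla a_i.$$
Therefore $|\nabla v(t)|\le C(1+t)\exp(\mu_vt-\int_0^t\sigma)$. This bounds $\nabla v$, and hence $\nabla u_i$, in case (A). In case (B), it gives the same bounds and the exponential decay, by (21). ∎

## 7. Proofs of Theorems 1 and 2

### Local theory

In the variables $a_i=u_i/m_i$, $v$ and $z$, both systems consist of semilinear Neumann heat equations coupled to an ODE. The nonlinearities are smooth functions of the unknowns, together with the products $\nabla v\cdot\nabla a_i$.

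Fix $r>2(n+2)$. The heat semigroup maps $L^{r/2}$ to $W^{1,r}$ with norm $O(t^{-1/2-n/(2r)})$, which is integrable at $t=0$. The standard contraction argument in $C([0,T];W^{1,r})$ therefore gives a unique maximal solution. It continues as long as its $W^{1,r}$ norm stays bounded (compare [10, 13]).

Parabolic $L^{r/2}$ estimates make $\nabla a_i$ Hölder continuous, and the ODE does the same for $\nabla v$. Schauder estimates then show that the solution is classical. The maximum principle gives $u,w,z>0$ for $t>0$; for $(w,z)$, it is applied to a cooperative linear system. Finally, $\partial_\nu v$ solves a homogeneous linear ODE, so it remains zero.

### Global existence

System (1) is (3) with $N=1$, $f_1=\mu u$ and $g=\mu$. Its mass is bounded, so Theorem 3(A) rules out a finite maximal existence time.

For (2), take $(u_1,u_2)=(u,w)$, $(\mu_1,\mu_2)=(\mu_u,0)$ and
$$f_1=\mu_uu-\rho_uuz,\qquad f_2=-\delta_ww+\rho_wuz,\qquad g=C(1+z).$$
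The identity
$$\frac d{dt}\int(\rho_wu+\rho_uw)=\rho_w\mu_u\int u(1-u)-\rho_u\delta_w\int w$$
bounds the masses of $u$ and $w$ uniformly in time.

Next, $z_t\le D_z\Delta z-\delta_zz+\beta w$. The $L^1\to L^2$ smoothing rate $t^{-n/4}$ is integrable at zero for $n\le3$. So $\|z(t)\|_{L^2}$ is uniformly bounded, and (4) holds with $p=2$. This is the only place where $n\le3$ is used.

If the maximal time were finite, Theorem 3 would bound $u$ and $w$. The equation for $z$ would then bound $z$ and $\nabla z$. The $f_i$ would thus be bounded, and Theorem 3 would bound the remaining gradients. This contradicts the continuation criterion.

### Uniform bounds when $\mu_v=0$

We verify condition (B) for (2). Let $m=e^{\xi_uv/D_u}$ and $a=u/m$, and take $\Phi$ from (16). We have $m_t\le0$, $\Phi(a)-a\Phi'(a)\ge0$ and $u\Phi'(a)=-(m-u)_+$. By (15), for $t\ge1$,
$$\frac d{dt}\int m\Phi(a)\le-\int(m-u)_+(\mu_u-\mu_uu-\rho_uz)\le-\mu_u|\Omega|+C\int(u+z).$$
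Since $\Phi\ge0$ and $\delta_z\int_0^t\int z\le C+\beta\int_0^t\int w$, condition (B) follows.

The same computation with $z=0$ applies to (1) when $\mu>0$. When $\mu=0$, (B) follows from conservation of mass. Applying Theorem 3 as above gives the uniform $C^1$ bounds and the exponential decay of $\|v\|_{C^1}$, for both systems.

### Convergence in Theorem 1

If $\mu=0$, Duhamel's formula gives $u(t+1)=e^\Delta u(t)+O(e^{-ct})$ in $L^\infty$. Conservation of mass, the spectral gap of the Neumann Laplacian and $L^2\to L^\infty$ smoothing then give exponential convergence to the mean.

If $\mu>0$, the function $a=ue^{-\chi v}$ satisfies
$$a_t=\Delta a+\chi\nabla v\cdot\nabla a+a\big(\mu(1-a)+O(e^{-ct})\big).$$
Comparison with positive, spatially constant sub- and supersolutions, starting at $t=1$, shows that $a\to1$ exponentially. This proves Theorem 1. ∎

### The threshold in Theorem 2

For (2), the function $a=u/m$ satisfies
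$$a_t=D_u\Delta a+\xi_u\nabla v\cdot\nabla a+a\big(\mu_u(1-a)-\rho_uz+O(e^{-ct})\big).$$
Comparison with ODEs gives
$$u\le1+Ce^{-ct},\qquad\liminf_{t\to\infty}\min_{\overline\Omega}u\ge1-\frac{\rho_u}{\mu_u}\limsup_{t\to\infty}\|z\|_\infty.\tag{22}$$
It also shows that $u\to1$ exponentially if $\|z\|_\infty\to0$ exponentially.

For $k>0$, the functional $Q_k=\int(kw+z)$ satisfies
$$Q_k'=(\beta-k\delta_w)\int w+\int\big((k\rho_w-\rho_z)u-\delta_z\big)z.\tag{23}$$
Put $k_0=\beta/\delta_w$. Then $k_0\rho_w-\rho_z-\delta_z$ has the sign of $\mathcal R_0-1$.

*Case $\mathcal R_0<1$.* Take $k$ slightly larger than $k_0$. By (22) and (23), $Q_k'\le-cQ_k$ for large $t$. Interpolation with the $C^1$ bounds gives exponential decay of $w$ and $z$ in $L^\infty$. Hence $u\to1$ exponentially.

*Case $\mathcal R_0=1$.* Here $Q_{k_0}'=\delta_z\int(u-1)z$. By (22), $\int_0^\infty\int_\Omega|u-1|z<\infty$.

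By parabolic $L^r$ estimates, every sequence of time translates tending to infinity has a locally uniformly convergent subsequence. The limit solves (2) with $v=0$ and satisfies $(u-1)z\equiv0$. On the open set $\{z>0\}$ the limit has $u\equiv1$, so its first equation forces $z=0$. That set is therefore empty. The last equation then gives $w\equiv0$. Thus $w,z\to0$ uniformly, and $u\to1$ by (22).

*Case $\mathcal R_0>1$* (compare [11]). Suppose that $\liminf_{t\to\infty}\min u>u_*$. For $k$ slightly smaller than $k_0$, (23) gives $Q_k'\ge cQ_k>0$ for large $t$. This contradicts boundedness. Hence $\liminf_{t\to\infty}\min u\le u_*$, and (22) gives the stated lower bound on $\limsup_{t\to\infty}\|z\|_\infty$. This proves Theorem 2. ∎
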